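\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mp}{\mathcal{M}(G)^{\perp}}
\newcommand{\CL}{{\rm CL}}

\begin{document}
\title{An intrinsic criterion for disjointness from all minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact second countable group, for instance a countable discrete group. We show that a $G$-system, which need not be transitive or metrizable, is disjoint from all minimal $G$-systems if and only if two conditions hold: the minimal points are dense in all its finite powers, and every nonempty open set has finitely many translates whose intersection is nonempty and whose union contains an orbit. The first condition can be omitted exactly when $G$ is strongly amenable, in particular when $G=\Z$. We also show that the systems disjoint from all minimal systems are closed under products, which answers a question recorded by Xu and Ye as open even for $\Z$-actions.
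\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a locally compact second countable group with identity $e$. A {\it $G$-system} $(X,G)$, or just $X$, is a nonempty compact Hausdorff space with a continuous left action of $G$. A {\it joining} of two $G$-systems $X$ and $Y$ is a closed invariant subset of $X\times Y$ that projects onto both factors. Following Furstenberg \cite{Fur}, we call $X$ and $Y$ {\it disjoint}, and write $X\perp Y$, if they have no joining other than $X\times Y$. The class of $G$-systems disjoint from all minimal $G$-systems is denoted by $\Mp$.

\medskip
Furstenberg proved that $\mathcal{M}(\Z)^{\perp}$ contains every totally transitive system with dense periodic points, and he posed the case $G=\Z$ of the following problem.

\begin{prob}\cite[Problem G]{Fur}\label{problem}
Characterize the members of $\Mp$.
\end{prob}

For metrizable $\Z$-systems, Huang and Ye \cite{HY} showed that the members of this class have dense minimal points. Oprocha \cite{Opr} found a sufficient condition in terms of joint return times with minimal systems, and Huang, Shao and Ye \cite{HSY} proved that it is necessary for transitive systems. More recently, Huang, Shao, Xu and Ye \cite[Theorem A]{HSXY} removed transitivity: a metrizable $\Z$-system $X$ belongs to $\mathcal{M}(\Z)^{\perp}$ if and only if it has countably many minimal subsystems which are disjoint from $X$ and have dense union. Their proof rests on a countability theorem for pairwise disjoint quasifactors, in which metrizability is essential.

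\medskip
For general groups, Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} proved that the Bernoulli shift of an infinite discrete group lies in $\Mp$, and Bernshteyn \cite{Ber} found a short proof. Xu and Ye \cite[Theorem A]{XY} solved Problem \ref{problem} for transitive metrizable systems of countable groups. Such a system $X$ lies in $\Mp$ if and only if all its finite powers are transitive and it has a countable dense set $D$ of minimal points with the following property: whenever $Y$ is minimal, $V$ is a neighborhood of $y\in Y$ and $U\subset X$ is nonempty and open, the set $\{g: gx\in U,\ gy\in V\}$ is right syndetic for some $x\in D\cap U$. Li and Yang \cite{LY} showed that for a transitive system it is enough to test disjointness against minimal subshifts.

\medskip
These criteria for group actions assume transitivity and quantify over a whole class of minimal systems, while the criterion of \cite{HSXY} is itself a list of disjointness statements. Our aim is a criterion which involves only the open sets and the orbits of $X$ and of its powers. We say that $X$ is {\it self-trapping} if for every nonempty open set $U\subset X$ there are a finite set $F\subset G$ and points $x,z\in X$ such that
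\begin{equation}\label{star}
 Fx\subset U\qquad\text{and}\qquad Fgz\cap U\neq\emptyset\ \text{ for every } g\in G. \tag{$\star$}
\end{equation}
In other words, the sets $h^{-1}U$, $h\in F$, have a common point and their union contains an orbit. As in \cite{Gla75, GTWZ}, $X$ is called {\it incontractible} if the minimal points are dense in $X^{k}$ for every $k\geq 1$.

\medskip
We can now state the main results.

\begin{thma}\label{thmA}
Let $G$ be a locally compact second countable group. For any $G$-system $X$ the following are equivalent.
\begin{itemize}
\item[(1)] $X$ is disjoint from all minimal $G$-systems.
\item[(2)] $X$ is disjoint from all metrizable minimal $G$-systems.
\item[(3)] $X$ is incontractible and is disjoint from each of its own minimal subsystems.
\item[(4)] $X$ is incontractible and self-trapping.
\end{itemize}
\end{thma}

The main step is Proposition \ref{key}: a joining of a self-trapping system with a minimal system contains every minimal point of the product. Incontractibility serves only to make these points dense. We also obtain a form of the criterion of Xu and Ye which needs no transitivity and in which $x$ does not depend on $y$ (Corollary \ref{return}).

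\medskip
An irrational rotation is incontractible but not self-trapping. Whether incontractibility is needed in (4) depends on the group. Recall that $G$ is {\it strongly amenable} if all its minimal proximal systems are trivial.

\begin{thma}\label{thmB}
If $G$ is strongly amenable, then for any $G$-system $X$ the following are equivalent.
\begin{itemize}
\item[(1)] $X\in\Mp$.
\item[(2)] The minimal subsystems of $X$ that are disjoint from $X$ have dense union.
\item[(3)] $X$ is self-trapping.
\end{itemize}
If $G$ is not strongly amenable, then some metrizable self-trapping $G$-system is not in $\Mp$.
\end{thma}

Nilpotent groups are strongly amenable \cite{Gla76}, and a finitely generated discrete group is strongly amenable if and only if it is virtually nilpotent \cite{FTV}. For $G=\Z$ and $X$ metrizable, the equivalence of (1) and (2) is the theorem of \cite{HSXY} quoted above. To our knowledge the equivalence with (3) is new even in that case. For subshifts it reads as follows.

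\begin{cor}\label{subshift}
A subshift $X$ over $\Z$ is disjoint from all minimal systems if and only if for every word $w$ of $X$ there is a finite set $F\subset\Z$ such that one point of $X$ has an occurrence of $w$ at every position in $F$, and one point of $X$ has an occurrence of $w$ at some position in $F+m$ for every $m\in\Z$.
\end{cor}

For example, in a full shift, if $w$ has length $n$ then we may take $F=\{j(n+1): 0\leq j<n\}$ and use the periodic point $\cdots www\cdots$ as the second point.

\medskip
Xu and Ye ask in \cite{XY} whether the product of two transitive members of $\Mp$ is again in $\Mp$, and point out that this is open for $\Z$ (see \cite{DSY, HSY}). Powers of a single transitive $\Z$-system were treated in \cite{HSY}, and the measure-theoretic analogue was proved in \cite{BGR}. The answer is affirmative, with no transitivity assumption.

\begin{thma}\label{thmC}
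The product of any family of systems in $\Mp$ belongs to $\Mp$.
\end{thma}

The proofs use finite sets $F$ for which $F^{-1}U$ contains an orbit. We call them traps; the word, and the use of such sets in a disjointness proof, come from Bernshteyn's treatment of the Bernoulli shift \cite{Ber}. We also need that members of $\Mp$ have dense minimal points. For transitive metrizable systems of countable groups this is proved in \cite{XY} by constructing a minimal point of $2^G$ with the blueprints of Gao, Jackson and Seward \cite{GJS}; see also \cite{LY}. We keep their device of placing maximal separated families of blocks level by level. Since we do not need the resulting configuration to be minimal, the argument becomes short and works for locally compact groups.

\medskip
We close the introduction with two points that we could not settle. By Remark \ref{general}, a positive answer to the first would extend the equivalence of (1), (3) and (4) in Theorem \ref{thmA}, as well as Theorem \ref{thmC}, to all discrete groups.

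\begin{question}
\begin{itemize}
\item[(1)] Let $G$ be an uncountable discrete group. Does every member of $\Mp$ have dense minimal points?
\item[(2)] Let $G$ be a group that is not strongly amenable. Can incontractibility in Theorem \ref{thmA}\,(3) be weakened to density of the minimal points in $X$?
\end{itemize}
\end{question}

\medskip
\noindent{\bf Organization of the paper}. Section 2 collects notation and basic lemmas. Section 3 studies traps and the joinings of self-trapping systems. Theorems \ref{thmA} and \ref{thmB} are proved in Section 4 and Theorem \ref{thmC} in Section 5, assuming Proposition \ref{dense} on the density of minimal points. That proposition is proved in Section 6.

\section{Preliminary}

This section fixes the notation and records the standard facts that we use.

\subsection{Topological dynamical systems}

Let $X$ be a $G$-system. A {\it subsystem} is a nonempty closed invariant subset, and $X$ is {\it minimal} if it has no proper subsystem. A point is {\it minimal} if its orbit closure is minimal. Every subsystem contains a minimal point, and translates of minimal points are minimal. The system $X$ is {\it proximal} if the orbit closure of every point of $X\times X$ meets the diagonal. Products always carry the diagonal action.

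For $x\in X$, $U\subset X$ and a finite set $F\subset G$ we write
\[ N_G(x,U)=\{g\in G: gx\in U\},\qquad F^{-1}U=\bigcup_{h\in F}h^{-1}U,\qquad U^{F}=\bigcap_{h\in F}h^{-1}U .\]
Thus $x\in U^F$ if and only if $F\subset N_G(x,U)$. A set $S\subset G$ is {\it right syndetic} if $G=KS$ for some finite $K\subset G$. For $J\subset X\times Y$ and $A\subset X$ we put
\[ J[A]=\{y\in Y: (x,y)\in J \text{ for some } x\in A\}.\]
If $J$ and $A$ are closed, then so is $J[A]$. We fix a countable dense subset $\Gamma$ of $G$.

\subsection{The semigroup $\beta G$}

Let $\beta G$ be the Stone--\v{C}ech compactification of $G$ regarded as a discrete group. It is a semigroup acting on every $G$-system, $px$ being the limit of $gx$ as $g\to p$. The map $p\mapsto px$ is continuous, $(pq)x=p(qx)$, the action on a product is coordinatewise, and subsystems are invariant under $\beta G$. We fix a minimal left ideal $I$ of $\beta G$.

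\begin{lem}[see \cite{Aus, Gla76}]\label{ellis}
\begin{itemize}
\item[(1)] If $u\in I$ is an idempotent, then $uI$ is a group with identity $u$.
\item[(2)] A point $x$ of a $G$-system is minimal if and only if $ux=x$ for some idempotent $u\in I$.
\end{itemize}
\end{lem}

The space $\CL(Y)$ of nonempty closed subsets of a $G$-system $Y$, with the Vietoris topology, is again a $G$-system. The action of $p\in\beta G$ on $A\in\CL(Y)$ is written $p\circ A$. A point $y$ lies in $p\circ A$ if and only if $g_ia_i\to y$ for some nets $g_i\to p$ and $a_i\in A$. Hence $pA\subset p\circ A$, and $p\circ A$ is increasing in $A$.

\subsection{Some basic lemmas for disjointness}

The first lemma is a general form of the return time criterion of \cite{HY} and of the separated covering property of \cite{GTWZ}.

\begin{lem}\label{criterion}
Let $X$ be a $G$-system and $Y$ a minimal $G$-system. Then $X\perp Y$ if and only if for all nonempty open sets $U\subset X$ and $V\subset Y$ the set
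\[ \Omega(U,V)=\{x\in X: \{x\}\times Y\subset G(U\times V)\}\]
is nonempty. In that case there is a finite set $F\subset\Gamma$ with $U^F\neq\emptyset$ and $F^{-1}V=Y$.
\end{lem}
\begin{proof}
Suppose that $\Omega(U,V)=\emptyset$. Then the closed invariant set $(X\times Y)\setminus G(U\times V)$ projects onto $X$, and also onto $Y$ because $Y$ is minimal. So it is a proper joining.

Conversely, let $J$ be a joining and let $x\in\Omega(U,V)$. Some point $(x,y)$ lies in $J$, so $J$ meets $G(U\times V)$, and by invariance it meets $U\times V$. If this holds for all $U$ and $V$, then $J=X\times Y$.

Finally, if $x\in\Omega(U,V)$, then the open sets $g^{-1}V$ with $g\in N_G(x,U)$ cover $Y$. By continuity, those with $g\in\Gamma\cap N_G(x,U)$ already cover $Y$. A finite subcover gives $F$.
\end{proof}

\begin{lem}\label{uniform}
Let $X$ have dense minimal points and be disjoint from a minimal system $Y$. Let $U\subset X$ and $V\subset Y$ be nonempty open sets. Then
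\begin{itemize}
\item[(1)] $\Omega(U,V)$ is an open invariant set that meets $U$, and it contains the orbit closure of each of its minimal points;
\item[(2)] there is a minimal subsystem $M$ of $X$ with $M\times Y\subset G(U\times V)$;
\item[(3)] $U\times V$ contains a minimal point of $X\times Y$.
\end{itemize}
\end{lem}
\begin{proof}
The set $\Omega=\Omega(U,V)$ is invariant, and it is open because $Y$ is compact. It is nonempty and contained in $GU$, so it meets $U$. If $M$ is a minimal subsystem that meets $\Omega$, then $M\setminus\Omega$ is a closed invariant proper subset of $M$, and hence is empty. This proves (1), and (2) follows since minimal points are dense. For (3), take a minimal point of $M\times Y$ and translate it into $U\times V$.
\end{proof}

\begin{lem}\label{metrizable}
Let $Y$ be a $G$-system and $V\subset Y$ a nonempty open set. There are a factor map $\pi:Y\to Y'$ onto a metrizable system and a nonempty open set $V'\subset Y'$ with $\pi^{-1}V'\subset V$. Consequently, a system disjoint from all metrizable minimal systems belongs to $\Mp$.
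\end{lem}
\begin{proof}
Take a nonzero $f\in C(Y)$ that vanishes outside $V$. The map $g\mapsto f\circ g$ is norm continuous and $G$ is separable, so the translates of $f$ generate a separable invariant unital $C^*$-subalgebra of $C(Y)$. Let $Y'$ be its spectrum and let $V'=\{f\neq0\}\subset Y'$. If $Y$ is minimal then so is $Y'$, and $\Omega(U,V')\subset\Omega(U,V)$ for every open subset $U$ of a system $X$. The last assertion now follows from Lemma \ref{criterion}.
\end{proof}

\section{Traps and joinings}

In this section we show that self-trapping follows from disjointness from minimal subsystems, and that it forces joinings to be large.

\subsection{Traps}

\begin{defn}
A finite set $F\subset G$ is a {\it trap} for an open set $U\subset X$ if $F^{-1}U$ contains a subsystem of $X$.
\end{defn}

\begin{lem}\label{reform}
A system $X$ is self-trapping if and only if every nonempty open set $U\subset X$ has a trap $F$ with $U^F\neq\emptyset$. A self-trapping system has dense minimal points.
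\end{lem}
\begin{proof}
Given such a trap, \eqref{star} holds for any $x\in U^F$ and any $z$ in a subsystem contained in $F^{-1}U$. Conversely, apply \eqref{star} to a nonempty open set $U_0$ with $\overline{U_0}\subset U$. Then $x\in U^F$ and $\overline{Gz}\subset F^{-1}\overline{U_0}\subset F^{-1}U$. Finally, if $F$ is a trap for $U$, then $F^{-1}U$ contains a minimal point, and hence so does $U$.
\end{proof}

\begin{lem}\label{trap}
Let $X$ have dense minimal points and be disjoint from a minimal system $Y$. Then for any $y\in Y$ and any nonempty open sets $U\subset X$ and $V\subset Y$, the set $N_G(y,V)$ contains a trap for $U$.
\end{lem}
\begin{proof}
Let $M$ be as in Lemma \ref{uniform}\,(2). Since $M\times\{y\}\subset G(U\times V)$, the open sets $h^{-1}U$ with $h\in N_G(y,V)$ cover $M$. Finitely many of them suffice.
\end{proof}

\begin{lem}\label{own}
If the minimal subsystems of $X$ that are disjoint from $X$ have dense union, then $X$ is self-trapping.
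\end{lem}
\begin{proof}
Clearly $X$ has dense minimal points. Given a nonempty open set $U$, choose a minimal subsystem $Y$ with $X\perp Y$ and a point $x\in U\cap Y$. By Lemma \ref{trap}, the set $N_G(x,U\cap Y)$ contains a trap $F$ for $U$. Then $x\in U^F$, and Lemma \ref{reform} applies.
\end{proof}

\subsection{Joinings of self-trapping systems}

If $F$ is a trap for $U$, then every element of $F$ maps $U^F$ into $U$, and we are still free to choose this element so that it also brings a given trapped point into $U$. Repeating this gives the next lemma.

\begin{lem}\label{finite}
Let $X$ be self-trapping, $Y$ minimal, and $J$ a joining of $X$ and $Y$. For every nonempty open set $U\subset X$ and every finite set $\Phi\subset Y$ there is $g\in G$ with $g\Phi\subset J[U]$.
\end{lem}
\begin{proof}
We use induction on $|\Phi|$, for all $U$ at once. There is nothing to prove if $\Phi=\emptyset$. Let $\Phi=\Phi'\cup\{y\}$ with $y\notin\Phi'$. By Lemma \ref{reform} there are a finite set $F$ and a subsystem $M\subset F^{-1}U$ such that $U^F$ is nonempty. The induction hypothesis, applied to the open set $U^F$, gives $g\in G$ with $g\Phi'\subset J[U^F]$.

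The set $J[M]$ is nonempty, closed and invariant, so $J[M]=Y$. Hence $(z,gy)\in J$ for some $z\in M$. Choose $h\in F$ with $hz\in U$. Then $hgy\in J[U]$, and also
\[ hg\Phi'\subset hJ[U^F]=J[hU^F]\subset J[U].\]
Thus $hg\Phi\subset J[U]$.
\end{proof}

\begin{prop}\label{key}
Let $X$ be self-trapping and $Y$ minimal. Then every joining of $X$ and $Y$ contains all minimal points of $X\times Y$. Consequently, $X\perp Y$ if and only if the minimal points are dense in $X\times Y$.
\end{prop}
\begin{proof}
Let $J$ be a joining and $(x,y)$ a minimal point of $X\times Y$. For an open neighborhood $U$ of $x$ and a finite set $\Phi\subset Y$, put
\[ P(U,\Phi)=\{p\in\beta G: p\Phi\subset J[\overline{U}]\}.\]
These sets are closed. They are nonempty by Lemma \ref{finite}, and
\[ P(U\cap U',\Phi\cup\Phi')\subset P(U,\Phi)\cap P(U',\Phi').\]
By compactness some $p\in\beta G$ lies in all of them. Since $J$ is closed, it follows that
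\begin{equation}\label{eq fibre}
 (x,py')\in J\quad\text{ for every } y'\in Y.
\end{equation}

By Lemma \ref{ellis}, there is an idempotent $u\in I$ with $ux=x$ and $uy=y$. The element $\alpha=upu$ belongs to the group $uI$. Let $\alpha^{-1}$ be its inverse there and put $y'=\alpha^{-1}y$, so that $uy'=y'$. Applying $u$ to the point in \eqref{eq fibre}, we obtain
\[ J\ni (ux,upy')=(x,\alpha y')=(x,uy)=(x,y).\]
This proves the first assertion, and with it the ``if'' part of the second. The ``only if'' part follows from Lemma \ref{reform} and Lemma \ref{uniform}\,(3).
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}

We need the following result, whose proof is postponed to Section 6.

\begin{prop}\label{dense}
Every system in $\Mp$ has dense minimal points.
\end{prop}

The next lemma gives two situations in which the density condition of Proposition \ref{key} holds. Its arguments are due to Glasner \cite{Gla75, Gla76} (compare \cite[Proposition 4.4]{GTWZ} and \cite[Appendix]{XY}). We include them because $X$ is not assumed to be minimal or metrizable.

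\begin{lem}\label{glasner}
Let $X$ be a $G$-system and $Y$ a minimal $G$-system. The minimal points are dense in $X\times Y$ in each of the following cases:
\begin{itemize}
\item[(1)] $X$ is incontractible;
\item[(2)] $G$ is strongly amenable and $X$ has dense minimal points.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $U\subset X$ and $V\subset Y$ be nonempty open sets, and write $Y=g_1V\cup\dots\cup g_kV$. Choose a minimal point $(x_1,\dots,x_k)$ of $X^k$ in $g_1U\times\dots\times g_kU$, and an idempotent $u\in I$ that fixes it. Take $y\in uY$ and an index $i$ with $y\in g_iV$. The point $(x_i,y)$ is fixed by $u$, so $g_i^{-1}(x_i,y)$ is a minimal point in $U\times V$.

\medskip
(2) Let $u\in I$ be an idempotent and put $C=\overline{uY}$. We first show that $u\circ C=Y$. For $\alpha\in uI$ we have $\alpha uY=uY$, so $\alpha\circ C\supset C$. Applying $u$ and $\alpha^{-1}$ to this inclusion gives
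\[ \alpha\circ C\supset u\circ C\supset\alpha^{-1}\circ C .\]
The same holds with $\alpha^{-1}$ in place of $\alpha$, so $\alpha\circ C=u\circ C$ for all $\alpha\in uI$. The orbit closure of $u\circ C$ in $\CL(Y)$ is minimal and consists of the sets $(pu)\circ C$, $p\in\beta G$. Since $upu\in uI$, the element $u$ sends all these sets to $u\circ C$. Hence this orbit closure is proximal, and therefore trivial. Thus $u\circ C$ is invariant, and $u\circ C=Y$.

Now let $Z$ be the closure of the set of minimal points of $X\times Y$, and let $x\in X$ be a minimal point, say $ux=x$. Every point of $\{x\}\times uY$ is fixed by $u$, so $\{x\}\times C\subset Z$. As $Z$ is closed and invariant, it contains $\{ux\}\times(u\circ C)=\{x\}\times Y$. The minimal points $x$ are dense, so $Z=X\times Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) $\Longleftrightarrow$ (2) follows from Lemma \ref{metrizable}.

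\medskip
(1) $\Longrightarrow$ (3) Only incontractibility needs a proof. By Proposition \ref{dense}, the minimal points are dense in $X$. Suppose that they are dense in $X^k$, and let $U\subset X$ and $W\subset X^k$ be nonempty open sets. Choose a minimal subsystem $L$ of $X^k$ that meets $W$. Since $X\perp L$, Lemma \ref{uniform}\,(3) gives a minimal point in $U\times(W\cap L)$. So the minimal points are dense in $X^{k+1}$.

\medskip
(3) $\Longrightarrow$ (4) follows from Lemma \ref{own}.

\medskip
(4) $\Longrightarrow$ (1) Let $Y$ be minimal. By Lemma \ref{glasner}\,(1) the minimal points are dense in $X\times Y$, so $X\perp Y$ by Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $G$ be strongly amenable. Then (1) $\Longrightarrow$ (2) by Proposition \ref{dense}, and (2) $\Longrightarrow$ (3) by Lemma \ref{own}. If (3) holds, then $X$ has dense minimal points by Lemma \ref{reform}, and (1) follows from Lemma \ref{glasner}\,(2) and Proposition \ref{key}.

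\medskip
Suppose now that $G$ is not strongly amenable, and let $X$ be a nontrivial minimal proximal system. Factors of $X$ are minimal and proximal, so by Lemma \ref{metrizable} we may take $X$ metrizable. The diagonal is a proper self-joining, hence $X\notin\Mp$. Let $U\subset X$ be open and $x\in U$. For each $y\in X$ the orbit closure of $(x,y)$ meets the diagonal, and by minimality it contains the diagonal. So $gx,gy\in U$ for some $g\in G$. By compactness there is a finite set $F\subset N_G(x,U)$ with $F^{-1}U=X$. Thus $X$ is self-trapping.
\end{proof}

\begin{proof}[Proof of Corollary \ref{subshift}]
It is enough to check \eqref{star} on a base of open sets. For $G=\Z$, shifting $x$ and $z$ shows that \eqref{star} passes from an open set to its translates. So it is enough to check it on the cylinders of words placed at the origin, where it is the stated condition. Now apply Theorem \ref{thmB}.
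\end{proof}

We also record the uniform version of the return time condition of \cite{Opr, HSY, XY}.

\begin{cor}\label{return}
A system $X$ belongs to $\Mp$ if and only if it has a dense set $D$ of minimal points with the following property: for every minimal system $Y$ and all nonempty open sets $U\subset X$ and $V\subset Y$, there is $x\in D\cap U$ such that $N_G((x,y),U\times V)$ is right syndetic for every $y\in Y$. In that case every dense set of minimal points has this property.
\end{cor}
\begin{proof}
The property implies that $x\in\Omega(U,V)$, so it is sufficient by Lemma \ref{criterion}. Conversely, let $X\in\Mp$ and let $D$ be a dense set of minimal points, which exists by Proposition \ref{dense}. By Lemma \ref{uniform}\,(1) there is $x\in D\cap U$ with $\overline{Gx}\times Y\subset G(U\times V)$. By compactness, $\overline{Gx}\times Y\subset K^{-1}(U\times V)$ for some finite $K\subset G$. Then $G=K^{-1}N_G((x,y),U\times V)$ for every $y\in Y$.
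\end{proof}

\section{Proof of Theorem \ref{thmC}}

We prove a stronger statement, in which the second factor is only required to be disjoint from one minimal system.

\begin{thm}\label{multiplier}
Let $X_1\in\Mp$. Let $X_2$ be a $G$-system with dense minimal points that is disjoint from a minimal system $Y$. Then $X_1\times X_2$ is disjoint from $Y$.
\end{thm}
\begin{proof}
Let $U_1\subset X_1$, $U_2\subset X_2$ and $V\subset Y$ be nonempty open sets. By Lemma \ref{uniform}\,(3), the set $U_2\times V$ contains a minimal point $w$ of $X_2\times Y$. The system $X_1$ is disjoint from the minimal system $\overline{Gw}$, and it has dense minimal points by Proposition \ref{dense}. So Lemma \ref{trap} gives a finite set $F\subset N_G(w,U_2\times V)$ and a subsystem $M$ of $X_1$ with
\[ M\subset F^{-1}U_1 .\]
The open sets $U_2^F$ and $V^F$ are nonempty, because $w\in U_2^F\times V^F$. We now use $X_2\perp Y$ a second time, for these smaller sets: by Lemma \ref{criterion} there is $x_2\in X_2$ with
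\[ \{x_2\}\times Y\subset G(U_2^F\times V^F).\]

Fix $x_1\in M$ and let $y\in Y$. Choose $g\in G$ with $gx_2\in U_2^F$ and $gy\in V^F$. Since $gx_1\in M$, there is $h\in F$ with $hgx_1\in U_1$. For this $h$, as for every element of $F$, we have $hgx_2\in U_2$ and $hgy\in V$. Hence $(x_1,x_2)\in\Omega(U_1\times U_2,V)$, and $X_1\times X_2\perp Y$ by Lemma \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{dense} and Theorem \ref{multiplier}, the class $\Mp$ is closed under finite products. A basic open subset of an arbitrary product depends on finitely many coordinates, so the condition of Lemma \ref{criterion} passes from the finite subproducts to the whole product.
\end{proof}

The following consequence is known for transitive metrizable $\Z$-systems \cite{LYY, HSY}.

\begin{cor}
A system $X$ belongs to $\Mp$ if and only if $\CL(X)$ does.
\end{cor}
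\begin{proof}
Let $Y$ be minimal and $V\subset Y$ nonempty and open. Suppose that $X\in\Mp$. The Vietoris topology has a base of sets $\langle U_1,\dots,U_k\rangle$, consisting of the closed sets that lie in $U_1\cup\dots\cup U_k$ and meet each of the nonempty open sets $U_i$. By Theorem \ref{thmC} there is $(x_1,\dots,x_k)\in\Omega(U_1\times\dots\times U_k,V)$, and then $\{x_1,\dots,x_k\}\in\Omega(\langle U_1,\dots,U_k\rangle,V)$. Conversely, if $A\in\Omega(\langle U\rangle,V)$, then $A\subset\Omega(U,V)$. Both directions now follow from Lemma \ref{criterion}.
\end{proof}

\begin{rem}\label{general}
The assumptions on $G$ are used only to obtain metrizable systems (Lemma \ref{metrizable}) and in Proposition \ref{dense}. Hence for an arbitrary topological group, conditions (3) and (4) of Theorem \ref{thmA} are equivalent to the statement that $X\in\Mp$ and $X$ has dense minimal points, and any product of such systems lies in $\Mp$. Some assumption on $G$ is necessary in Proposition \ref{dense}. Indeed, there are Polish groups all of whose minimal systems are trivial \cite{GM}. For such a group every system lies in $\Mp$, whereas only trivial actions have dense minimal points.
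\end{rem}

\section{Density of minimal points}

In this section we prove Proposition \ref{dense}. Let $\mathcal{C}(G)$ be the set of closed subsets of $G$, including the empty set, with the Fell topology \cite{Fell}. This topology is generated by the sets $\{A: A\cap O\neq\emptyset\}$ with $O$ open and the sets $\{A: A\cap K=\emptyset\}$ with $K$ compact. The space $\mathcal{C}(G)$ is compact and metrizable, the set $\{(a,A): a\in A\}$ is closed in $G\times\mathcal{C}(G)$, and $g\cdot A=Ag^{-1}$ defines a continuous action. When $G$ is discrete, $\mathcal{C}(G)$ is the Bernoulli shift $2^G$.

\begin{proof}[Proof of Proposition \ref{dense}]
Let $X\in\Mp$ and assume that its minimal points are not dense. Choose a nonempty open set $U\subset X$ such that $\overline{U}$ contains no minimal point. Call a set $B\subset G$ {\it admissible} if $Bx\subset U$ for some $x\in X$. Right translates of admissible sets are admissible. We will find a minimal subsystem of $\mathcal{C}(G)$, different from $\{G\}$, such that each finite admissible subset of $\Gamma$ is contained in one of its members.

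\medskip
\noindent{\bf Claim 1}. For every compact set $E\subset G$ there is a finite set $D\subset G$ with the following property: for every admissible set $B$ and every $g\in G$ there is $d\in D$ with $Edg\cap B=\emptyset$.

\medskip
The set $O=\{x\in X: Ex\cap\overline{U}=\emptyset\}$ is open and contains all minimal points. Hence every orbit meets $O$, and $X=D^{-1}O$ for some finite $D$. If $Bx\subset U$, choose $d\in D$ with $dgx\in O$. Then $Edgx$ misses $U$, so $Edg$ misses $B$. This proves Claim 1.

\medskip
Let $F_1,F_2,\dots$ list the nonempty finite admissible subsets of $\Gamma$, with repetitions allowed. Put $F_0=\{e\}$, and let $R_0$ be a compact symmetric neighborhood of $e$. Once $R_k$ is defined, let $D_k$ be the finite set given by Claim 1 for $E=R_kF_k$, and put
\[ W_k=R_kF_kD_k,\qquad L_k=F_k^{-1}W_k,\qquad R_{k+1}=R_k\cup W_kW_k^{-1}.\]
All these sets are compact, the sets $R_k$ are symmetric and increasing, and $D_k\subset L_k$. For $n\geq1$, let $Z_n$ be the set of all $A\in\mathcal{C}(G)$ such that for every $g\in G$,
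\begin{itemize}
\item[(a)] there is $d\in D_0$ with $A\cap{\rm int}(R_0)dg=\emptyset$;
\item[(b)] for each $1\leq k\leq n$ there is $l\in L_k$ with $F_klg\subset A$.
\end{itemize}
The sets $Z_n$ are invariant and decreasing. They are closed, because $D_0$ is finite and each $L_k$ is compact.

\medskip
\noindent{\bf Claim 2}. Each $Z_n$ is nonempty.

\medskip
We choose subsets $\Delta_n,\Delta_{n-1},\dots,\Delta_1$ of $G$, in this order. By Zorn's lemma, let $\Delta_k$ be maximal subject to the following condition: for every $\delta\in\Delta_k$,
\begin{equation}\label{eq separated}
 R_kF_k\delta\ \text{ misses }\ F_k(\Delta_k\setminus\{\delta\})\ \text{ and misses }\ F_j\Delta_j\ \text{ for all } k<j\leq n .
\end{equation}
We call the sets $F_k\delta$ with $\delta\in\Delta_k$ the {\it blocks of level $k$}. Let $A$ be the closure of the union of all blocks.

Fix $0\leq k\leq n$ and $g\in G$. We first check that $W_kg$ meets at most one block of level greater than $k$. Otherwise it contains points $a\in F_j\delta$ and $b\in F_i\delta'$ of two different blocks, with $j\geq i>k$. Then $ab^{-1}\in W_kW_k^{-1}\subset R_i$, so $a\in R_iF_i\delta'\cap F_j\delta$, which contradicts \eqref{eq separated}.

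Every block is admissible, and $R_kF_kdg\subset W_kg$ for all $d\in D_k$. So Claim 1 gives $d\in D_k$ such that
\begin{equation}\label{eq hole}
 R_kF_kdg\ \text{ misses all blocks of level greater than } k.
\end{equation}
For $k=0$ this yields (a). Let $k\geq1$. If $dg\in\Delta_k$, then (b) holds with $l=d$. If not, then $\Delta_k\cup\{dg\}$ violates \eqref{eq separated}. By \eqref{eq hole} and the symmetry of $R_k$, this means that $R_kF_kdg$ meets $F_k\delta$ for some $\delta\in\Delta_k$. Then $\delta\in L_kg$ and $F_k\delta\subset A$, so (b) holds again. Thus $A\in Z_n$, and Claim 2 is proved.

\medskip
By Claim 2 and compactness, $\bigcap_nZ_n$ contains a minimal subsystem $Y$. The set
\[ V=\{A\in Y: e\notin A\}\]
is open in $Y$, and for $A\in Y$ and $h\in G$ we have $h\cdot A\in V$ if and only if $h\notin A$. In particular $V$ is nonempty, by (a). Since $X\perp Y$, Lemma \ref{criterion} gives a finite set $F\subset\Gamma$ with $U^F\neq\emptyset$ and $F^{-1}V=Y$. The first property says that $F$ is admissible, so $F=F_k$ for some $k\geq1$. The second says that no member of $Y$ contains $F$. But for any $A\in Y$, condition (b) gives $l\in L_k$ with $F_k\subset Al^{-1}=l\cdot A\in Y$. This contradiction completes the proof.
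\end{proof}

\end{document}
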